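\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[COUNTING DEGREE 3 ELLIPTIC SUBFIELDS]
{COUNTING THE DEGREE 3 ELLIPTIC SUBFIELDS OF A GENUS 2 FIELD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
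A theorem of Shaska states that a genus 2 function field $K$ has $0,1,2$ or $4$
classes of degree 3 elliptic subfields under $\Aut(K)$, and gives an equation for
the fields which have at least one. We show that the first statement is false, but
only for finitely many $K$: the values that occur are exactly $0,1,2,3,4,6,8$. We
obtain the equation in closed form, as a product of ten conjugate factors. The
proofs are short and need no computer.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a genus 2 function field and $e_3(K)$ the number of $\Aut(K)$-classes of
its genus 1 subfields of degree 3. The fields with $e_3(K)\ge1$ form a surface
$\cL_3$ in the moduli space $\cM_2$. Their study goes back to Hermite, Goursat
\cite{Go}, Burkhardt, Brioschi and Bolza \cite{Bo2}; for modern accounts see Kuhn
\cite{Ku}, Br\"oker, Howe, Lauter and Stevenhagen \cite{BHLS}, and Djukanovi\'c
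\cite{Dj}. The Main Theorem of Shaska \cite{Sh} asserts that $e_3(K)$ is $0,1,2$ or
$4$, and that $\cL_3$ is defined by a certain irreducible polynomial in the
classical invariants. The argument rests on machine elimination and treats
degenerate covers and the case $J_2=0$ separately. The later approaches to such
loci, by Kumar \cite{Kum} through K3 surfaces and by Shaska \cite{Sh2} through
Siegel modular forms, are also computational.

Our aim is a simple proof of this theorem. It cannot be proved exactly as stated,
because two corrections are needed. First, the values $3$, $6$ and $8$ also occur,
for finitely many $K$. Second, the expansion of the polynomial in the arXiv text of
\cite{Sh} is misprinted. We prove the corrected theorem for all $K$, with a closed
formula in place of the expansion. In the Appendix we match the formula with the
printed coefficients of $J_{10}^0$ and $J_{10}^8$ and show that there is a misprint.
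We have not expanded the seven coefficients in between.

Each part of the proof has one main step. For the equation, we show that a single
joint invariant $\Phi$ of two cubics detects Goursat's normal form, and we multiply
$\Phi$ over the ten ways of splitting a sextic into two cubics. For the count, we
view the subfields as the vectors of norm 9 in a lattice of rank at most 3, and show
that two such vectors which agree modulo 2 are conjugate under $\Aut(K)$ up to sign.

The ingredients come from earlier work. The normal form is that of Goursat and
Hermite, and its symmetric version \eqref{eq_sym} is taken from
\cite[Appendix A]{BHLS}. Joint invariants of the two cubics were used for this
problem in the nineteenth century (see \cite{Bo2}) and again in \cite[\S3.1]{Sh}.
The relation $\Phi=0$ is implicit in the denominators of the formulas there, and we
claim no priority for it. The lattice and its relation to elliptic subfields and to
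automorphisms are due to Humbert \cite{Hu} and Kani \cite{Ka}; see also K{\i}r
\cite{Ki}, who applies it to curves in $\cL_3$ with large automorphism group. What
appears to be new is the count modulo 2, the resulting list of values, and the
derivation of the equation without elimination.

\section{Elliptic Subfields and Pairs of Cubics}

We work over an algebraically closed field $k$ of characteristic 0. Write
$K=k(X,Y)$ with $Y^2=f(X,1)$, where $f=\sum f_iX^iZ^{6-i}$ is a squarefree binary
sextic, and let $\cC$ be the corresponding curve. We often set $Z=1$ in binary forms.

\medskip

{\it Invariants of a sextic.} The $SL_2$-invariants of $f$ of even degree are the
polynomials in the classical invariants $J_2,J_4,J_6,J_{10}$, see \cite{Ig}. We
normalize these as in \cite{Sh,ShV}. Thus $J_{10}$ is the discriminant and
$$J_2=-240f_0f_6+40f_1f_5-16f_2f_4+6f_3^2 .$$

\medskip

{\it Invariants of two cubics.} Let $F=\sum a_iX^iZ^{3-i}$ and
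$G=\sum b_iX^iZ^{3-i}$. Let $\Delta=D(F)D(G)$ be the product of their discriminants,
let $R=a_3^3\prod_{F(x)=0}G(x)$ be their resultant, and let
$H=a_3b_0-\frac13a_2b_1+\frac13a_1b_2-a_0b_3$ be their bilinear invariant. Put
\begin{equation}\label{eq_Phi}
\Phi(F,G)=\Delta^2-96\,HR\,\Delta+64\,R^2\bigl(J_2(FG)-18H^2\bigr).
\end{equation}
This is an $SL_2$-invariant of bidegree $(8,8)$ with integer coefficients. It is
symmetric in $F$ and $G$, since $H$ and $R$ are both alternating.

\medskip

{\it The invariant $\cF$.} Factor $f=\ell_1\cdots\ell_6$ into linear forms and put
\begin{equation}\label{eq_F}
\cF=\prod \Phi(\ell_{i_1}\ell_{i_2}\ell_{i_3},\ \ell_{i_4}\ell_{i_5}\ell_{i_6}),
\end{equation}
where the product runs over the ten partitions of $\{1,\dots,6\}$ into two triples.
It is symmetric in the $\ell_i$ and has degree 80 in each. Hence it is a polynomial
of degree 80 in the $f_i$, with integer coefficients. Being invariant, it is a
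polynomial $\cF(J_2,J_4,J_6,J_{10})$.

\bigskip

{\bf Main Theorem:} {\it Let $K$ be a genus 2 field over $k$.

i) With finitely many exceptions up to isomorphism, $e_3(K)=0,1,2$ or $4$. For the
exceptions, $e_3(K)=3,6$ or $8$. All seven values occur.

ii) The polynomial $\cF$ is irreducible, and $e_3(K)\ge1$ if and only if the
classical invariants of $K$ satisfy $\cF(J_2,J_4,J_6,J_{10})=0$.}

\subsection{Pencils of cubics}

Call a pencil of binary cubics {\it admissible} if it has no base point and contains
four pairwise non-proportional members $P_0,\dots,P_3$ whose product is $f$ times a
square. The following is standard, cf.\ \cite{Ku}.

\begin{lemma}\label{lem_pencil}
The degree 3 elliptic subfields of $K$ correspond bijectively to the admissible
pencils, compatibly with the action of $\Aut(K)$.
\end{lemma}

\begin{proof}
Let $E$ be such a subfield and $\pi:\cC\to\cE$ the covering. Take the image of a
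Weierstrass point as the origin of $\cE$, and let $\iota$ be the hyperelliptic
involution. The divisors $p+\iota p$ are all linearly equivalent, so
$\pi\iota=-\pi$. Hence $E\cap k(X)=k(U)$ has degree 2 in $E$ and degree 3 in $k(X)$,
and $K=E\,k(X)$. For a suitable choice of $U$,
$$E=k\Bigl(U,\sqrt{(U-u_0)(U-u_1)(U-u_2)(U-u_3)}\Bigr).$$
The fibers of $U$ form a pencil of cubics without base point; let $P_i$ be the fiber
over $u_i$. The square root generates $K$ over $k(X)$ if and only if $P_0P_1P_2P_3$
is $f$ times a square. So the pencil is admissible, and conversely every admissible
pencil gives a subfield. Each $P_i$ has a root of odd multiplicity, so the $P_i$ are
exactly the members having a root in common with $f$. Thus the pencil determines $E$.
\end{proof}

\begin{remark}\label{rem_constr}
The group $\Aut(K)$ acts on pencils through the stabilizer in $PGL_2(k)$ of the set
of roots of $f$. By Lemma \ref{lem_pencil}, ``$e_3(K)=n$'' is therefore a first
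order condition on the $f_i$ in the language of fields. By elimination of quantifiers
it defines a constructible subset of $\cM_2$, and by the Lefschetz principle it
suffices to prove part i) for $k=\CC$.
\end{remark}

\subsection{The normal form}

\begin{definition}
A pair of cubics $(F,G)$ is a {\bf Goursat pair} if $FG$ is squarefree and some
substitution in $GL_2(k)$ brings the pair to the form
\begin{equation}\label{eq_nf}
F=X^3+aX+b,\qquad G=c\,(X^3+4b)+d\,(3X^2+4a).
\end{equation}
\end{definition}

\begin{lemma}\label{lem_nf}
We have $e_3(K)\ge1$ if and only if $f=FG$ for a Goursat pair $(F,G)$.
\end{lemma}

\begin{proof}
Take $F,G$ as in \eqref{eq_nf}, with $(c,d)\neq(0,0)$, and put $P=Z^2(dZ-cX)$. For
$p\in k$ put $Q_p=(X-p)(2X+p)^2$. Then
\begin{align}
G&=4cF+(d-cX)(3X^2+4a),\label{eq_id1}\\
4F-Q_p&=(3p^2+4a)X+(p^3+4b).\label{eq_id2}
\end{align}
By \eqref{eq_id2}, $Q_p$ lies in the pencil $\langle F,P\rangle$ if and only if
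$G(p)=0$.

Suppose $f=FG$. Then $F$ and $P$ are coprime by \eqref{eq_id1}. The pencil contains
$F$, the cubic $Q_p$ for each finite root $p$ of $G$, and $Z^3$ if $\infty$ is a
root of $G$ (that is, if $c=0$). These four members show that it is admissible.

Conversely, take an admissible pencil. The $P_i$ are pairwise coprime, each has one
or three roots of odd multiplicity, and there are six such roots in all. So we may
assume that $P_0=F$ is squarefree, that $P_i=\ell_im_i^2$ for $i=1,2,3$ with
$\ell_i,m_i$ linear, and that $f=F\ell_1\ell_2\ell_3$. The map $\PP^1\to\PP^1$ given
by the pencil has a ramification divisor of degree 4. It consists of the zeros of
$m_1,m_2,m_3$ and one more point, possibly equal to one of these. Move this point to
$\infty$. It is not a root of $F$, so after translating $X$ and scaling we have
$F=X^3+aX+b$. The member through $\infty$ has the form $P=Z^2(dZ-cX)$. Define $G$ by
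\eqref{eq_nf}.

Let $i\in\{1,2,3\}$. If $P_i$ is not proportional to $P$, it has an $X^3$ term and
no $X^2$ term. So it is proportional to $Q_p$, where $p$ is the zero of $\ell_i$, and
$G(p)=0$. If $P_i$ is proportional to $P$, then $\infty$ occurs twice in the
ramification divisor, so $c=0$ and $\ell_i$ is proportional to $Z$. In both cases
$\ell_i$ divides $G$. After scaling $(c,d)$ we get $f=FG$.
\end{proof}

\section{The Equation of $\cL_3$}

\subsection{The invariant $\Phi$}

\begin{lemma}\label{lem_vanish}
$\Phi$ vanishes on Goursat pairs.
\end{lemma}

\begin{proof}
Take $F,G$ as in \eqref{eq_nf} and put $s=ad$, $t=bc$, $\kappa=s+t$. Then
$G=cX^3+3dX^2+4\kappa$, so $D(G)=-432\kappa(d^3+c^2\kappa)$. The roots of $F$
satisfy $3x_1^2+4a=-(x_2-x_3)^2$, so \eqref{eq_id1} gives $R=-D(F)(d^3+c^2\kappa)$.
Hence $\Delta=432\kappa R$, and
$$\Phi=64R^2\,(J_2-18H^2-648H\kappa+2916\kappa^2).$$
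Now $H=5s+3t$, and from
$$FG=cX^6+3dX^5+acX^4+(7s+5t)X^3+3bdX^2+4a\kappa X+4b\kappa$$
we get $J_2=774s^2-108st-810t^2=18H^2+648H\kappa-2916\kappa^2$.
\end{proof}

\begin{lemma}\label{lem_irr}
$\Phi$ is irreducible as a polynomial in the $a_i$ and $b_i$.
\end{lemma}

\begin{proof}
Specialize to $F=X^3+aX+b$ and $G=F+1$, and put $x=4a^3+27b^2$, $y=4a^3+27(b+1)^2$.
Then $H=R=1$, $\Delta=xy$ and $J_2=114-4(x+y)$, so
$$\Phi(F,F+1)=x^2y^2-96xy-256(x+y-24).$$
As a quadratic in $y$ this has coprime coefficients, and its discriminant has degree
3 in $x$. So it is irreducible in $k[x,y]=k[a^3,b]$. Its degree in $a$ is 12.

Let $\Psi$ be a factor of $\Phi$ of total degree $m$. It is homogeneous, and it is
invariant because $SL_2$ is connected and has no nontrivial characters. Give $a_i$
and $b_i$ the weight $3-i$. By invariance under diagonal matrices, every monomial of
$\Psi$ has weight $3m/2$. If a monomial is free of $a_2,b_2$, its degree in $a_1,b_1$
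is therefore divisible by 3 and at most $3m/4$. Thus $\Psi(F,F+1)$ lies in
$k[a^3,b]$ and has degree at most $3m/4$ in $a$. Consequently, in any factorization
$\Phi=\Psi\Psi'$ one factor specializes to a polynomial of degree 12 in $a$. This
factor has $m\ge16=\deg\Phi$.
\end{proof}

\begin{prop}\label{prop_Phi}
Suppose $FG$ is squarefree. Then $(F,G)$ is a Goursat pair if and only if
$\Phi(F,G)=0$.
\end{prop}

\begin{proof}
Let $\Omega\subset k^8$ be the open set of pairs with $FG$ squarefree. For nonzero
$\xi,\eta\in k^2$ let $a_i'$ and $b_i'$ be the coefficients of $F(X\xi+Z\eta)$ and
$G(X\xi+Z\eta)$. The equations
\begin{equation}\label{eq_sym}
a_2'=0,\qquad b_1'=0,\qquad 3a_3'b_0'=4a_1'b_2'+12a_0'b_3'
\end{equation}
are homogeneous in $\xi$ and in $\eta$, so they define a closed set
$W\subset\Omega\times\PP^1\times\PP^1$. On $W$ the vectors $\xi,\eta$ are
independent, since otherwise $F(\xi)=G(\xi)=0$. Also $a_3'=F(\xi)$ and $b_0'=G(\eta)$
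are nonzero, since $F$ and $G$ have no double root. When $\xi$ is scaled so that
$a_3'=1$, equations \eqref{eq_sym} say exactly that the transformed pair has the form
\eqref{eq_nf}.

So the set of Goursat pairs is the projection of $W$, and it is closed in $\Omega$.
It contains $(X^3+1,X^3+4)$, so $W$ is nonempty and $\dim W\ge10-3=7$. The fibers of
the projection are complete and lie in the affine surface $F(\xi)G(\eta)\ne0$, so
they are finite. Hence the Goursat pairs form a closed set of dimension at least 7.
By Lemmas \ref{lem_vanish} and \ref{lem_irr} this set lies in the irreducible
7-dimensional variety $\Omega\cap\{\Phi=0\}$, so the two are equal.
\end{proof}

\subsection{The invariant $\cF$}

\begin{lemma}\label{lem_F}
$\cF$ is irreducible in $k[f_0,\dots,f_6]$, hence also in $k[J_2,J_4,J_6,J_{10}]$.
\end{lemma}

\begin{proof}
The zero set of $\cF$ in $k^7$ is the image of $\{\Phi=0\}$ under
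$(F,G)\mapsto FG$, so it is irreducible. It remains to show that $\cF$ is neither
zero nor a proper power. We evaluate it at a sextic with a double root at $\infty$,
$$f(X,1)=X^4+f_2X^2+f_1X+f_0=\prod_{i=1}^4(X-x_i).$$
Here $J_2=-16f_2$. Put $\delta=\prod_{i<j}(x_i-x_j)^2$.

Six partitions separate the two factors $Z$ of $f$. They have $R=0$, and $\Phi$ is
$(x_1-x_2)^4(x_3-x_4)^4$ or one of its conjugates. Together they contribute
$\delta^4$. The other four have $F=Z^2(X-x_iZ)$, $\Delta=0$, $H=4x_i/3$ and
$R^2=\prod_{j\ne i}(x_i-x_j)^2$, so that $\Phi=-2^{10}R^2(f_2+2x_i^2)$. Therefore
\begin{equation}\label{eq_bdry}
\cF=2^{40}\,\delta^6N,\qquad N=\prod_{i=1}^4(f_2+2x_i^2)=(f_2^2-4f_0)^2+8f_2f_1^2 .
\end{equation}
Since $N$ and $\delta$ are non-proportional irreducible polynomials in
$f_0,f_1,f_2$, the factor $N$ is simple.
\end{proof}

\section{Proof of the Main Theorem}

By Lemma \ref{lem_nf} and Proposition \ref{prop_Phi}, $e_3(K)\ge1$ if and only if
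one of the ten factors in \eqref{eq_F} vanishes. Together with Lemma \ref{lem_F} this
proves part ii), and it shows that the value $e_3(K)=0$ occurs. For the rest of part
i) we take $k=\CC$, as Remark \ref{rem_constr} allows.

\subsection{Humbert's lattice}

Let $V=\ZZ^5$, with the quadratic form
$$q(a,b,c,d,e)=b^2-4ac-4de$$
of signature $(3,2)$ and the bilinear form for which $(x,x)=q(x)$. We call $q(x)$ the
{\it norm} of $x$. A vector is {\it odd} or {\it even} according to the parity of
$b$. Norms are $\equiv0,1\pmod4$, and $(x,y)$ is odd exactly when $x$ and $y$ are
both odd.

For $\tau=\left(\begin{smallmatrix}\tau_1&\tau_2\\ \tau_2&\tau_3\end{smallmatrix}\right)$
in the Siegel space $\HH_2$, let $A=\CC^2/(\tau\ZZ^2+\ZZ^2)$ with its principal
polarization. Let $L=L_\tau\subset V$ be the lattice of solutions of
\begin{equation}\label{eq_sing}
a\tau_1+b\tau_2+c\tau_3+d(\tau_2^2-\tau_1\tau_3)+e=0 .
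\end{equation}
Let $S\subset\End(A)$ be the group of symmetric endomorphisms, that is, those acting
on $\CC^2$ as Hermitian operators for the polarization. We quote three classical facts.

\begin{itemize}
\item[(A)] (Humbert; see \cite[\S4]{BW}.) There is an isomorphism $L\cong S/\ZZ$
under which $(a,b,c,d,e)$ is the class of an operator with trace $b$ and determinant
$ac+de$.
\item[(B)] (Weil, Torelli; see \cite[11.8.2]{BL} and \cite[12.1]{Mi}.) The polarized
surface $A$ is the Jacobian of a genus 2 field $K$ if and only if it is not a
polarized product of elliptic curves. In that case $\Aut(K)$ is the group of
automorphisms of $A$ preserving the polarization.
\item[(C)] (Bolza \cite{Bo1}; see \cite[Theorem 2]{ShV}.) $\Aut(K)$ is one of
$\ZZ_2$, $\ZZ_{10}$, $V_4$, $D_8$, $D_{12}$, $\ZZ_3\rtimes D_8$, $GL_2(3)$. In
particular it is $\ZZ_{10}$ or it is generated by involutions.
\end{itemize}

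By (A) we may identify $L$ with the group of traceless operators $2\alpha-\tr\alpha$,
where $\alpha\in S$. Then
$$x^2=q(x),\qquad xy+yx=2(x,y),$$
and $(x+n)/2\in S$ for every integer $n$ of the same parity as $x$. As the operators
are Hermitian, $L$ is positive definite. So its rank $r$ is at most 3. The next lemma
is known (see \cite{Ka} and \cite[\S2]{Ki}); we include a proof.

\begin{lemma}\label{lem_dict}
$A$ is the Jacobian of a genus 2 field $K$ if and only if $L$ has no vector of norm
1. In that case $\Aut(K)$ acts on $L$ by conjugation, and:

a) its image is generated by the maps $\sigma_w(x)=\frac12(x,w)\,w-x$, where $w\in L$
has norm 4;

b) $e_3(K)$ is the number of its orbits on the vectors of norm 9.
\end{lemma}

\begin{proof}
Vectors $x$ of norm 1 correspond to symmetric idempotents $(x+1)/2\neq0,1$, hence to
decompositions of $A$ as a polarized product. So the first claim follows from (B).

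a) The operators $w/2$ with $q(w)=4$ are the Hermitian involutions $\ne\pm1$ in
$\End(A)$. An involution is Hermitian if and only if it is unitary, so by (B) these
are the involutions of $K$ other than $\iota=-1$. Conjugation by $w/2$ sends $x$ to
$wxw/4=\sigma_w(x)$. Now apply (C), noting that an element of order 5 acts trivially
on a lattice of rank at most 3.

b) If $\pi:\cC\to\cE$ is a covering of degree $n$ of an elliptic curve, then
$\pi_*\pi^*=n$, so $\pi^*\pi_*\in S$ has eigenvalues $n,0$. A degree 3 elliptic
subfield $E$ thus gives a vector $x_E=2\pi^*\pi_*-3$ of norm 9. The map
$E\mapsto x_E$ is equivariant, and we show that it is bijective.

Let $q(x)=9$. Then $\alpha=(x+3)/2\in S$ has eigenvalues $3,0$. It is a primitive
element of the group $\End(A)$, because traces on $S$ are integers and $\alpha/3$ is
idempotent. Let $\pi$ be the composite $\cC\to A\to A/(\ker\alpha)^0$, and let $n$ be
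its degree. The Hermitian operators $\pi^*\pi_*$ and $\alpha$ have the same kernel in
$\CC^2$, so $\pi^*\pi_*=\frac n3\alpha$. Since $\pi_*$ has connected kernel, its dual
$\pi^*$ is injective. So the kernel of $\pi^*\pi_*$ in $A$ is an elliptic curve. It
contains no $A[m]$ with $m>1$, so $\pi^*\pi_*$ is primitive too. Hence $n=3$, and
$x=x_E$ for the subfield $E$ given by $\pi$. Any degree 3 covering with the same
vector $x$ factors through $\pi$, so it gives the same subfield.
\end{proof}

\begin{lemma}\label{lem_exist}
If $M\subset V$ is a positive definite direct summand of rank 3, then $M=L_\tau$ for
exactly one $\tau\in\HH_2$.
\end{lemma}

\begin{proof}
Equation \eqref{eq_sing} reads $(x,\omega_\tau)=0$, where
$$\omega_\tau=\tfrac12\,(-\tau_3,\ 2\tau_2,\ -\tau_1,\ -1,\ \tau_1\tau_3-\tau_2^2).$$
As $\tau$ runs over all complex symmetric matrices, $\omega_\tau$ runs over the
isotropic vectors of $V\otimes\CC$ with $d=-\frac12$. The real plane $M^\perp$ is
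negative definite, so its complexification contains exactly two isotropic lines, and
they are conjugate. On these lines $d\ne0$, for otherwise the isotropic vector
$(0,0,0,0,1)$ would lie in $M\otimes\RR$. So they are spanned by $\omega_\tau$ and
$\omega_{\bar\tau}$ for some $\tau$. As $\det\im\tau=-q(\im\omega_\tau)>0$, exactly
one of $\tau,\bar\tau$ lies in $\HH_2$. Its lattice is $V\cap(M\otimes\RR)=M$.
\end{proof}

\subsection{The count modulo 2}

Let $L$ be the lattice of a genus 2 field $K$.

\begin{lemma}\label{lem_mod2}
Let $x,y\in L$ have norm 9. Suppose that $y\equiv x\pmod{2L}$, or that
$y\equiv x+w\pmod{2L}$ for some $w\in L$ of norm 4. Then $y$ is conjugate under
$\Aut(K)$ to $x$ or to $-x$.
\end{lemma}

\begin{proof}
In the first case $u=(x+y)/2$ and $v=(x-y)/2$ are orthogonal vectors of $L$ whose
norms add up to 9. Norms are $\equiv0,1\pmod 4$ and different from 1, so the two
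norms are $0,9$ or $4,5$. If one is 0, then $y=\pm x$. If $q(u)=4$, then
$\sigma_u(x)=u-v=y$. If $q(v)=4$, then $\sigma_v(x)=v-u=-y$.

For the second case, note that if $u$ is odd and $z$ is arbitrary, then
$$q(u+2z)=q(u)+4\bigl((u,z)+q(z)\bigr)\equiv q(u)\pmod 8.$$
Hence $9\equiv q(x+w)=13+2(x,w)\pmod8$, so $\frac12(x,w)$ is odd. Then
$\sigma_w(x)\equiv x+w\equiv y\pmod{2L}$, and the first case applies.
\end{proof}

Assume $e_3(K)\ge1$. Vectors of norm 9 are odd, and the odd vectors of $L$ fill
$2^{r-1}$ cosets of $2L$.

If $L$ has no vector of norm 4, then $\Aut(K)$ acts trivially on $L$. So $e_3(K)$ is
the number of vectors of norm 9, which is even. By Lemma \ref{lem_mod2},
$e_3(K)\le2^r$.

If $L$ has a vector $w$ of norm 4, then $w$ is even and not in $2L$. So the odd
vectors fill $2^{r-2}$ cosets of $2L+\ZZ w$. By Lemma \ref{lem_mod2} each coset meets
at most two orbits of vectors of norm 9. Hence $e_3(K)\le2^{r-1}$.

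It follows that $e_3(K)\in\{0,1,2,4\}$ if $r\le2$, and that
$e_3(K)\in\{0,1,2,3,4,6,8\}$ if $r=3$. By Lemma \ref{lem_exist} only countably many
$K$ have $r=3$. So the subset of $\cM_2$ where $e_3(K)\in\{3,6,8\}$ is countable. It
is constructible by Remark \ref{rem_constr}, hence finite.

\subsection{The values which occur}

Consider the following triples $v_1,v_2,v_3\in V$, where $m,n\ge1$:
$$\begin{array}{llll}
M_{m,n}: & (0,3,1,0,0), & (1,1,-m,0,0), & (0,0,0,1,-n);\\
M':      & (0,3,1,0,1), & (1,1,-2,0,0), & (0,1,0,1,-2);\\
M'':     & (0,3,1,0,1), & (1,1,-2,0,0), & (0,-1,2,1,-2).
\end{array}$$
Each triple spans a direct summand of $V$, because the minor in the coordinates
$a,c,d$ is $-1$. The norm of $sv_1+tv_2+uv_3$ is, respectively,
\begin{gather*}
8s^2+(s+t)^2+4mt^2+4nu^2,\\
8(s^2+t^2+u^2)+(s+t+u)^2,\\
2(s-t+u)^2+2(t-s+u)^2+5(s+t-u)^2 .
\end{gather*}
In the last expression the three linear forms have the same parity. So all these
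lattices are positive definite and have no vector of norm 1. By Lemmas \ref{lem_dict}
and \ref{lem_exist} each is the lattice of a genus 2 field. The vectors of norm 4 and
9 can be read off from the sums of squares, and they are listed in Table \ref{tab}.
In the two rows with a vector of norm 4, the map $\sigma_{v_3}$ fixes $v_3$ and
changes the signs of $v_1$ and $v_2$. Lemma \ref{lem_dict} now gives the last column,
and the Main Theorem is proved. \qed

\begin{table}[ht]
\renewcommand\arraystretch{1.3}
$$\begin{array}{|l|c|l|c|}
\hline
L & \text{norm } 4 & \text{norm } 9 & e_3(K)\\
\hline
M_{3,1} & \pm v_3 & \pm v_1 & 1\\
M_{3,2} & \text{none} & \pm v_1 & 2\\
M_{1,1} & \pm v_3 & \pm v_1,\ \pm v_2+v_3,\ \pm v_2-v_3 & 3\\
M_{2,n},\ n\ge2 & \text{none} & \pm v_1,\ \pm v_2 & 4\\
M' & \text{none} & \pm v_1,\ \pm v_2,\ \pm v_3 & 6\\
M'' & \text{none} & \pm v_1,\ \pm v_2,\ \pm v_3,\ \pm(v_1+v_2+v_3) & 8\\
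\hline
\end{array}$$
\caption{Fields realizing the nonzero values of $e_3(K)$}
\label{tab}
\end{table}

\begin{remark}
The counterexample with $e_3(K)=3$ has period matrix
$\frac{i}{\sqrt{11}}\left(\begin{smallmatrix}4&-1\\-1&3\end{smallmatrix}\right)$.
The lattices $M_{2,n}$ have distinct determinants, so infinitely many fields have
$e_3(K)=4$, whereas \cite{Sh} finds finitely many. The gap is in \cite[\S4.1]{Sh}.
It is argued there that a fiber of the parametrization of $\cL_3$ can be larger than
the generic fiber only where the differential drops rank. This overlooks the points
where two branches of $\cL_3$ cross.
\end{remark}

\bigskip

\begin{center}
{\bf Appendix: Comparison with the printed equation}
\end{center}

\medskip

Nothing here is used in the proof above. Appendix A of \cite{Sh} records the equation
of $\cL_3$ in the form $C_8J_{10}^8+\dots+C_1J_{10}+C_0=0$. An irreducible equation
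of $\cL_3$ is unique up to a constant, so the correct expansion is a constant multiple
of $\cF$. The printed $C_0$ and $C_8$ both agree with $2^43^{21}\cF$.

\medskip

{\it The coefficient $C_0$.} The printed value is $C_0=2^8B_1B_2^6$, where
$$B_1=768J_4^2-416J_4J_2^2-J_2^4+1536J_2J_6,\qquad B_2=J_4^3-(J_2J_4-3J_6)^2 .$$
For the sextics in the proof of Lemma \ref{lem_F} we have $J_{10}=0$ and
$$J_2=-16f_2,\qquad J_4=4f_2^2+48f_0,\qquad J_6=-24f_2^3-160f_0f_2-36f_1^2 .$$
These are algebraically independent, and they give $B_1=2^{12}3^3N$ and
$B_2=432\,\delta$. So $C_0=2^{44}3^{21}\delta^6N$, which is $2^43^{21}\cF$ by
\eqref{eq_bdry}.

\medskip

{\it The coefficient $C_8$.} For $f=Z(X^5-Z^5)$ we have $J_2=J_4=J_6=0$ and
$J_{10}=5^5$. Take $F=Z(X^2-tXZ+Z^2)$ with $t^2+t=1$, and put $u=2-t$. Then
$H=-2u/3$, $R=-5u$ and $\Delta=125/u^2$, so $\Phi=25(625u^{-4}-1600-512u^4)$. The
product over the two values of $t$ is $5^8\cdot57^2\cdot145$. The other partitions
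arise from these two by rotations of order 5, so $\cF$ is the fifth power of this
number. Thus
$$2^43^{21}\cF=2^4\cdot3^{31}\cdot5^5\cdot19^{10}\cdot29^5\cdot J_{10}^8,$$
as printed.

\medskip

{\it A misprint.} Read the polynomial in the arXiv text with its exponents set so
that it is homogeneous. If it vanished on $\cL_3$, it would equal $2^43^{21}\cF$, so
its value at every integral sextic would be divisible by $3^{21}$. For $X^5+X$ we
have
$$(J_2,J_4,J_6,J_{10})=(40,-80,-320,256)\equiv(1,1,1,1)\pmod3,$$
and $27$ divides $B_2$. The printed factorizations then show that every $C_i$ with
$i\neq2$ is divisible by $3^{12}$. The printed $C_2$ is $2^53^8$ times a polynomial
in which the coefficient of $J_2^3J_6^9$ is $3224288\equiv2\pmod3$, while the other
coefficients add up to a multiple of 3. So the value of the printed polynomial is not
divisible by $3^9$, and that polynomial is not an equation of $\cL_3$.

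\end{document}
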